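\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Ecut}[1]{E_{\mathrm{cut}}(#1)}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\opt}{\phi^*_{H,\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}

\title{A Simple Approximation Algorithm for\\ Hypergraph Small Set Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hypergraph Small Set Expansion problem, one looks for a set of at most $\delta n$ vertices that cuts as few hyperedges as possible per vertex. Louis and Makarychev showed how to find a set of at most $(1+\eps)\delta n$ vertices whose expansion is within a factor
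$O_\eps(\delta^{-1}\log\delta^{-1}\log\log\delta^{-1}\sqrt{\log n})$ of the optimum. Their proof is built on hypergraph orthogonal separators. We give a short proof that does not use them. The algorithm thresholds the SDP vectors by length and then, while the resulting set is too large, finds a sparse cut in it and keeps the larger side. The analysis needs only the line embedding theorem of Arora, Rao, and Vazirani, and it saves the factor $\log\log\delta^{-1}$.

A small change to the algorithm gives an $O(\eps^{-1}\delta^{-1}\sqrt{\log n})$ approximation. The method also proves the second, Cheeger-type, guarantee of Louis and Makarychev, without the logarithmic factors in $\delta^{-1}$ and with the average degree in place of the maximum degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work with the following notion of expansion.

\begin{definition}[Hypergraph Expansion]
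Let $H=(V,E)$ be a hypergraph with $n$ vertices and non-empty hyperedges. For $S\subseteq V$, let $\Ecut{S}$ consist of the hyperedges that meet both $S$ and $V\setminus S$. These are the hyperedges \emph{cut} by $S$. If $\varnothing\ne S\ne V$, the expansion of $S$ is
\[
\phi(S)=\frac{|\Ecut{S}|}{\min(|S|,|V\setminus S|)}.
\]
\end{definition}

\begin{problem}[Hypergraph Small Set Expansion, H-SSE]
The input is a hypergraph $H$ and a number $\delta\in(0,1/2]$ with $\delta n\ge1$. The task is to find a set that attains
\[
\opt=\min_{0<|S|\le\delta n}\phi(S).
\]
\end{problem}

For graphs, the problem goes back to \citet{RS}, and \citet{BFK} found a bi-criteria $O(\sqrt{\log n\log\delta^{-1}})$ approximation using the orthogonal separators of \citet{CMM}. \citet{LM} extended these separators to hypergraphs. Their main theorem (Theorem~1.3 in the arXiv version) gives a randomized polynomial-time algorithm that finds a set $S$ with $|S|\le(1+\eps)\delta n$ and
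\begin{equation}\label{eq:LM}
\phi(S)\le \mathrm{poly}(1/\eps)\cdot\delta^{-1}\log\delta^{-1}\log\log\delta^{-1}\cdot\sqrt{\log n}\cdot\opt .
\end{equation}
(As usual, the iterated logarithm is read as a constant when $\delta$ is close to $1/2$.) Their separators have since been used as a subroutine, for example by \citet{CLTZ}, and we know of no other proof of~\eqref{eq:LM}. For hypergraph cuts with no size constraint, \citet{KKTY} and \citet{COT} give other rounding algorithms, with ratios $O(\log n)$ and $O(\sqrt{\log n})$, respectively. \citet{GL} obtain incomparable bounds, in time $n^{\mathrm{poly}(1/\delta)}$, for the variant in which the optimal set has size exactly $\delta n$.

Our main contribution is a short proof of~\eqref{eq:LM}, in the following slightly stronger form. Throughout, $O(\cdot)$ hides only absolute constants, and randomized algorithms fail with exponentially small probability.

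\begin{theorem}\label{thm:main}
Given an instance $(H,\delta)$ of H-SSE and $\eps\in(0,1)$, one can find in randomized polynomial time a set $S$ with $0<|S|\le(1+\eps)\delta n$ and
\[
\phi(S)\le O\bigl(\eps^{-1}\delta^{-1}\log\delta^{-1}\sqrt{\log n}\bigr)\cdot\opt .
\]
\end{theorem}

The method gives two further results, which are not needed for Theorem~\ref{thm:main}. The first removes the remaining logarithm in $\delta^{-1}$. For comparison, the SDP that we round can have integrality gap $1/(2\delta)$ \citep{LM}.

\begin{theorem}\label{thm:nolog}
The bound in Theorem~\ref{thm:main} can be replaced with
$\phi(S)\le O\bigl(\eps^{-1}\delta^{-1}\sqrt{\log n}\bigr)\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm:cheeger}
Let $\bar\eta=\frac1n\sum_{e\in E}\log_2|e|$. The bound in Theorem~\ref{thm:main} can be replaced with
\[
\phi(S)\le O\Bigl(\eps^{-1}\delta^{-1}\sqrt{\bar\eta\,\opt}+\delta^{-1}\opt\Bigr).
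\]
\end{theorem}

If $H$ is $r$-uniform with average degree $d_{\mathrm{avg}}$, then $\bar\eta=d_{\mathrm{avg}}(\log_2 r)/r$. The second result of \citet{LM} has the maximum degree here, and an extra factor $\log\delta^{-1}\log\log\delta^{-1}$. Theorem~\ref{thm:cheeger} also implies their bound for non-uniform hypergraphs (see Appendix~\ref{app:gauss}).

\medskip
\noindent\textbf{Techniques.}
An orthogonal separator is a random set that contains each vertex with probability proportional to the squared length of its SDP vector. It therefore has to handle vectors of all lengths at once. \citet{LM} construct one by normalizing the vectors, drawing random binary labels, amplifying the labels with XORs, concatenating the results into words, and selecting a random word and a random length threshold. They then control the size of the set with a lemma of \citet{BFK}.

Our observation is that, if we may lose a factor $\delta^{-1}$, the short vectors can be discarded. Scale the SDP solution so that the average squared length is $1$, and let $L\le n\opt$ be its cost. Thresholding by length gives a set $T$ of vectors of squared length above $1/2$ that cuts at most $2L|T|/n$ hyperedges. If $T$ is small enough, it is a constant-factor approximation. Otherwise, we shrink $T$ to size $\Theta(\delta n)$. Since the final size is known, it suffices to bound the \emph{total} number of hyperedges cut along the way in terms of $L$. Since all vectors in $T$ are long, the SDP forces every oversized subset of $T$ to have average squared distance $\Omega(\eps)$, and so to have a sparse cut.

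The individual tools are standard. We use the SDP of \citet{LM}, which adapts that of \citet{BFK}. Line embeddings of small average distortion were studied by \citet{Rab}, and \citet{FHL} used their level sets to round vertex cuts. Removing sparse cuts one after another is how \citet{LR} find balanced separators, and \citet{ENRS} repeatedly cut oversized pieces using a single spreading metric. What we add is the initial thresholding and case distinction, which make these tools sufficient for H-SSE.

We quote one geometric result, Theorem~\ref{thm:arv}, which underlies the $O(\sqrt{\log n})$ approximation for Sparsest Cut in graphs. It involves neither hypergraphs nor small sets, and it follows in a few lines from the theorem of \citet{ALN} that the original proof quotes.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up the SDP and states a splitting lemma. Section~\ref{sec:algo} derives Theorem~\ref{thm:main} from this lemma, and Section~\ref{sec:split} proves the lemma. Appendices~\ref{app:nolog} and~\ref{app:gauss} contain the proofs of Theorems~\ref{thm:nolog} and~\ref{thm:cheeger}. Appendix~\ref{app:arv} recalls how Theorem~\ref{thm:arv} follows from \citet{ALN}.

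\section{Preliminaries}\label{sec:prelim}

Replacing $\eps$ with $\min(\eps,1/2)$, we assume that $\eps\le1/2$. Put $K=(1+\eps)\delta n$. Then $1<K\le 3n/4$, so
\begin{equation}\label{eq:three}
\phi(S)\le \frac{3\,|\Ecut{S}|}{|S|}\qquad\text{whenever } 0<|S|\le K.
\end{equation}
All sums over pairs $u,v$ range over ordered pairs.

\subsection{SDP Relaxation}

The following is the relaxation of \citet{LM}, with all vectors multiplied by $\sqrt n$. It has a vector $\bar u$ for each $u\in V$.
\begin{align}
\text{minimize}\quad&\sum_{e\in E}\ell_e,\quad\text{where }\ell_e=\max_{u,v\in e}\|\bar u-\bar v\|^2,\notag\\
\text{subject to}\quad&\sum_{u\in V}\|\bar u\|^2=n,\label{eq:norm}\\
&\sum_{v\in V}\iprod{\bar u}{\bar v}\le\delta n\,\|\bar u\|^2&&(u\in V),\label{eq:spread}\\
&0\le\iprod{\bar u}{\bar v}\le\|\bar v\|^2&&(u,v\in V),\label{eq:origin}\\
&\|\bar u-\bar w\|^2\le\|\bar u-\bar v\|^2+\|\bar v-\bar w\|^2&&(u,v,w\in V).\label{eq:triangle}
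\end{align}
We fix an optimal solution (as is customary, we ignore the numerical precision of the solver). For $P\subseteq V$, write $\ell(P)=\sum_{e\subseteq P}\ell_e$, and let $L=\ell(V)$ be the SDP value.

Given a set $S$ with $0<|S|\le\delta n$, assign one common vector of squared length $n/|S|$ to the vertices of $S$, and $0$ to the rest. This solution is feasible and has cost $n\phi(S)$. Hence
\begin{equation}\label{eq:relax}
L\le n\,\opt .
\end{equation}

\subsection{Level Sets and Splits}

For disjoint $A,B\subseteq V$, let $E(A,B)$ be the set of hyperedges that are \emph{contained in} $A\cup B$ and meet both $A$ and $B$. For $P\subseteq V$ and $f:P\to\mathbb R$, define
\[
P_t=\{u\in P: f(u)>t\},\qquad
X(f)=\sum_{e\subseteq P}\max_{u,v\in e}|f(u)-f(v)|,\qquad
Y(f)=\sum_{u,v\in P}|f(u)-f(v)|.
\]
A non-empty set $e\subseteq P$ meets both $P_t$ and $P\setminus P_t$ exactly when $\min_e f\le t<\max_e f$. Applying this to hyperedges and to pairs of vertices, we get
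\begin{equation}\label{eq:levels}
\int_{\mathbb R}|E(P_t,P\setminus P_t)|\,dt=X(f),\qquad
\int_{\mathbb R}|P_t|\,|P\setminus P_t|\,dt=\frac{Y(f)}2 .
\end{equation}
Call $f$ \emph{Lipschitz} if $|f(u)-f(v)|\le\|\bar u-\bar v\|^2$ for all $u,v\in P$. In that case $X(f)\le\ell(P)$.

A \emph{split} of $P$ is a partition $(A,B)$ of $P$ with $0<|A|\le|B|$. A vertex $u$ is \emph{long} if $\|\bar u\|^2>1/2$. The next lemma is proved in Section~\ref{sec:split}.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Given a set $P$ of more than $K$ long vertices, one can find in randomized polynomial time a split $(A,B)$ of $P$ with
\[
|E(A,B)|\le D\,\ell(P)\,\frac{|A|}{|P|},\qquad\text{where } D=O(\eps^{-1}\sqrt{\log n}).
\]
\end{lemma}

\section{Algorithm for Hypergraph Small Set Expansion}\label{sec:algo}

We first find a set of long vertices with a small boundary, without regard to its size.

\begin{lemma}\label{lem:start}
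One can find in polynomial time a non-empty set $T$ of long vertices with
$|\Ecut{T}|\le 2L|T|/n$.
\end{lemma}

\begin{proof}
The function $f(u)=\|\bar u\|^2$ on $V$ is Lipschitz, because~\eqref{eq:origin} gives
\[
\|\bar u-\bar v\|^2=\|\bar u\|^2+\|\bar v\|^2-2\iprod{\bar u}{\bar v}\ge\|\bar u\|^2-\|\bar v\|^2 .
\]
By~\eqref{eq:levels} and~\eqref{eq:norm}, its level sets satisfy
\[
\int_{1/2}^\infty|\Ecut{V_t}|\,dt\le L,\qquad
\int_{1/2}^\infty|V_t|\,dt\ge\sum_{u\in V}\Bigl(\|\bar u\|^2-\frac12\Bigr)=\frac n2 .
\]
So some non-empty $V_t$ with $t\ge1/2$ has $|\Ecut{V_t}|/|V_t|\le 2L/n$. There are at most $n$ sets to try.
\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item Solve the SDP, and let $P$ be the set $T$ from Lemma~\ref{lem:start}.
\item While $|P|>K$, split $P$ using Lemma~\ref{lem:split} and replace $P$ with the larger side $B$.
\item Return $S=P$.
\end{enumerate}

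\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm makes fewer than $n$ splits and returns a set with $0<|S|\le K$. If $|T|\le K$, then $S=T$, and $\phi(S)\le 6L/n\le6\opt$ by~\eqref{eq:three} and~\eqref{eq:relax}.

Otherwise, let $T=P^0\supset P^1\supset\dots\supset P^m=S$ be the successive values of $P$. Since we keep the larger side, $|S|\ge|P^{m-1}|/2>\delta n/2$.

Let $e$ be a hyperedge cut by $S$. It meets every $P^i$ and is not contained in $P^m$. If $e\not\subseteq T$, then $e\in\Ecut{T}$. If $e\subseteq T$, then $e\in E(P^i\setminus P^{i+1},P^{i+1})$ for the last $i$ with $e\subseteq P^i$. By the two lemmas and the inequality $1-x\le\ln(1/x)$,
\[
|\Ecut{S}|\le 2L+DL\sum_{i=0}^{m-1}\Bigl(1-\frac{|P^{i+1}|}{|P^i|}\Bigr)
\le 2L+DL\ln\frac{|T|}{|S|}
\le\Bigl(2+D\ln\frac2\delta\Bigr)L .
\]
Using~\eqref{eq:three}, \eqref{eq:relax} and $|S|>\delta n/2$, we conclude that
\[
\phi(S)\le\frac6\delta\Bigl(2+D\ln\frac2\delta\Bigr)\opt
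=O\bigl(\eps^{-1}\delta^{-1}\log\delta^{-1}\sqrt{\log n}\bigr)\cdot\opt .\qedhere
\]
\end{proof}

\section{Generating Splits}\label{sec:split}

We use the theorem of \citet{ARV} in its line embedding form (see also \citealp{FHL}, and Appendix~\ref{app:arv}).

\begin{theorem}[Arora, Rao, and Vazirani]\label{thm:arv}
There is an absolute constant $C$ with the following property. Let $n\ge2$, and let $(\bar u)_{u\in P}$ be a family of at most $n$ vectors that satisfy the triangle inequalities~\eqref{eq:triangle}. Then one can find in randomized polynomial time a Lipschitz function $f:P\to\mathbb R$ with
\[
\sum_{u,v\in P}|f(u)-f(v)|\ge\frac1{C\sqrt{\log n}}\sum_{u,v\in P}\|\bar u-\bar v\|^2 .
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Since $|P|>(1+\eps)\delta n$, we have $|P|-\delta n\ge\eps|P|/2$. All inner products are non-negative, so~\eqref{eq:spread} gives, for every $u\in P$,
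\begin{equation}\label{eq:far}
\sum_{v\in P}\iprod{\bar u}{\bar u-\bar v}\ge(|P|-\delta n)\,\|\bar u\|^2\ge\frac{\eps|P|}2\,\|\bar u\|^2 .
\end{equation}
We sum over $u\in P$ and use that these vertices are long:
\[
\sum_{u,v\in P}\|\bar u-\bar v\|^2=2\sum_{u,v\in P}\iprod{\bar u}{\bar u-\bar v}\ge\frac{\eps|P|^2}2 .
\]
Thus the function $f$ from Theorem~\ref{thm:arv} has $X(f)\le\ell(P)$ and $Y(f)\ge\eps|P|^2/(2C\sqrt{\log n})>0$. By~\eqref{eq:levels}, one of the fewer than $n$ splits defined by the level sets of $f$ satisfies
\begin{equation}\label{eq:sweep}
|E(A,B)|\le\frac{2X(f)}{Y(f)}\,|A|\,|B| .
\end{equation}
As $|B|\le|P|$, the right-hand side is at most $D\,\ell(P)\,|A|/|P|$ with $D=4C\eps^{-1}\sqrt{\log n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Removing the Factor $\log\delta^{-1}$}\label{app:nolog}

The logarithm arose because we charged every split to the whole SDP value. To avoid it, we keep the cheaper side of a split when both sides are large, and we collect the small sides as a second candidate solution. We state the argument for general weights so that we can reuse it in Appendix~\ref{app:gauss}.

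\begin{lemma}\label{lem:shrink}
Let $w_e\ge0$ $(e\in E)$ be given weights, and write $w(P)=\sum_{e\subseteq P}w_e$. Suppose that, for every set $P$ of more than $K$ long vertices, we can find a split with $|E(A,B)|\le w(P)\,|A|/|P|$. Then, using fewer than $n$ such splits and polynomial additional time, we can find a set $S$ with $0<|S|\le K$ and
\[
\phi(S)\le\frac{12\,(L+w(V))}{\delta n}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set from Lemma~\ref{lem:start}. If $|T|\le K$, return $T$, for which $\phi(T)\le6L/n$. Otherwise, set $P=T$ and $R=\varnothing$. While $|P|>K$ and $|R|<K/2$, find a split $(A,B)$ of $P$ and do one of the following.
\begin{itemize}
\item[(a)] If $|A|<K/2$, add the vertices of $A$ to $R$ and replace $P$ with $B$.
\item[(b)] If $|A|\ge K/2$, replace $P$ with whichever of $A$ and $B$ has the smaller weight $w(\cdot)$, and discard the other side.
\end{itemize}
Both steps shrink $P$ and preserve the inequalities $|P|\ge K/2$ and $|R|<K$. When the loop ends, return $S=R$ if $|R|\ge K/2$, and $S=P$ otherwise. In both cases $K/2\le|S|\le K$.

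In a step of type (a), $|E(A,B)|\le w(V)|A|/K$. The sets $A$ in these steps are disjoint and their union is $R$, so these steps contribute at most $w(V)$ hyperedges in total. The weight $w(P)$ never increases, and a step of type (b) at least halves it, since $w(A)+w(B)\le w(P)$. In the $j$-th step of type (b), therefore, $|E(A,B)|\le w(P)/2\le2^{-j}w(V)$. These steps also contribute at most $w(V)$ in total.

The final set $P$ and the sides removed from $P$ form a partition of $T$, and $S$ is a union of some of its parts. A hyperedge $e\subseteq T$ that belongs to none of the sets $E(A,B)$ lies within one part, so $S$ does not cut it. A hyperedge $e\not\subseteq T$ that is cut by $S$ is also cut by $T$. Hence
\[
|\Ecut{S}|\le|\Ecut{T}|+2w(V)\le2L+2w(V).
\]
The lemma follows from~\eqref{eq:three} and $|S|\ge\delta n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
By Lemma~\ref{lem:split}, we may apply Lemma~\ref{lem:shrink} with $w_e=D\ell_e$. By~\eqref{eq:relax}, the resulting set has $\phi(S)\le12(1+D)\,\delta^{-1}\opt$.
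\end{proof}

\section{Algorithm for Hypergraph Small Set Expansion via Gaussian Projections}\label{app:gauss}

Here we replace Theorem~\ref{thm:arv} with a Gaussian projection. We bound its spread on a hyperedge by the expected maximum of Gaussian variables, as \citet{LRV} and \citet{LM} do.

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
Let $P$ be a set of more than $K$ long vertices, and put
\[
\sigma=\sum_{u,v\in P}\|\bar u-\bar v\|,\qquad M=\sum_{e\subseteq P}\sqrt{\ell_e\ln|e|}.
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:far}, every $u\in P$ satisfies
$\sum_{v\in P}\|\bar u-\bar v\|\ge\eps|P|\,\|\bar u\|/2\ge\eps|P|/3$.
So $\sigma\ge\eps|P|^2/3$.

Define $f(u)=\iprod{g}{\bar u}$ on $P$, where $g$ is a standard Gaussian vector. Then $\Exp\,Y(f)=\sqrt{2/\pi}\,\sigma$, and $\Exp[Y(f)^2]\le\sigma^2$ by the triangle inequality in $L_2$. By the Paley--Zygmund inequality, with probability at least $1/(2\pi)$,
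\[
Y(f)\ge\tfrac12\,\Exp\,Y(f)\ge\eps|P|^2/8 .
\]
The maximum of $N$ centered Gaussian variables of variance at most $s^2$ has expectation at most $s\sqrt{2\ln N}$. Applying this to the $|e|^2$ variables $f(u)-f(v)$ with $u,v\in e$, we get $\Exp\,X(f)\le2M$. So $\Pr(X(f)>20M)\le1/10$.

Thus, with probability at least $1/(2\pi)-1/10>1/20$, we have both $Y(f)\ge\eps|P|^2/8$ and $X(f)\le20M$. We resample $g$ until this happens. Then~\eqref{eq:sweep}, whose derivation needs only $Y(f)>0$, gives a split with $|E(A,B)|\le320\,\eps^{-1}M\,|A|/|P|$.

We may therefore apply Lemma~\ref{lem:shrink} with $w_e=320\,\eps^{-1}\sqrt{\ell_e\ln|e|}$. By the Cauchy--Schwarz inequality and~\eqref{eq:relax},
\[
w(V)\le320\,\eps^{-1}\sqrt{L\cdot n\bar\eta}\le320\,\eps^{-1}n\sqrt{\bar\eta\,\opt},
\]
and the theorem follows.
\end{proof}

For non-uniform hypergraphs, \citet{LM} state their bound in terms of a parameter $\eta^H_{\max}$. It is the minimum, over all choices of non-empty subsets $e^\circ\subseteq e$, of $\max_u\eta(u)$, where $\eta(u)=\sum_{e:\,u\in e^\circ}(\log_2|e|)/|e^\circ|$. Every such choice has $\sum_u\eta(u)=\sum_e\log_2|e|=n\bar\eta$. Hence $\bar\eta\le\eta^H_{\max}$, and Theorem~\ref{thm:cheeger} implies their bound.

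\section{Proof of Theorem~\ref{thm:arv}}\label{app:arv}

This derivation is standard. We include it to show that we assume no more than the original proof does. Write $d(u,v)=\|\bar u-\bar v\|^2$ and $d(v,U)=\min_{u\in U}d(u,v)$, with $d(v,\varnothing)=\infty$. The following is Theorem~3.1 of \citet{ALN}; the sampling procedure is described in its proof.

\begin{theorem}[Arora, Lee, and Naor]\label{thm:aln}
There are absolute constants $C_0\ge1$ and $p\in(0,1/2)$ with the following property. For vectors as in Theorem~\ref{thm:arv} and any $\Delta>0$, one can sample in polynomial time a set $U\subseteq P$ such that, whenever $d(u,v)\ge\Delta$,
\[
\Pr\Bigl(u\in U\text{ and }d(v,U)\ge\frac{\Delta}{C_0\sqrt{\log n}}\Bigr)\ge p .
\]
\end{theorem}

Let $N=|P|$ and $\mu=N^{-2}\sum_{u,v\in P}d(u,v)$. We may assume that $\mu>0$. By~\eqref{eq:triangle}, both functions $f$ defined below are Lipschitz.

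Suppose first that some ball $U=\{v\in P:d(z,v)\le\mu/4\}$ with $z\in P$ has $|U|\ge N/2$. Let $f(v)=d(v,U)$. Averaging the inequality $d(u,v)\le f(u)+\mu/2+f(v)$ over all pairs gives $\sum_vf(v)\ge\mu N/4$. Since $f$ vanishes on $U$, we get $Y(f)\ge|U|\sum_vf(v)\ge\mu N^2/8$.

Otherwise, at least $N^2/2$ pairs have $d(u,v)>\mu/4$. Sample $U$ from Theorem~\ref{thm:aln} with $\Delta=\mu/4$, and let $f(v)=\min(d(v,U),\tau)$, where $\tau=\Delta/(C_0\sqrt{\log n})$. Then $\Exp\,Y(f)\ge p\tau N^2/2$, and always $Y(f)\le\tau N^2$. So $Y(f)\ge p\tau N^2/4$ with probability at least $p/4$, and we resample until this holds.

In both cases $Y(f)\ge\mu N^2/(C\sqrt{\log n})$ with $C=16C_0/p$.\qed

\end{document}
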